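\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent Proof -- }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\large\bf Integrable equations for the density matrix of 1d impenetrable bosons in an arbitrary trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forrester, Frankel, Garoni and Witte expressed the density matrix of $N$ impenetrable bosons through Painlev\'e transcendents on a free ring and, at mirror image points, in a harmonic well or a flat box. We treat an arbitrary smooth external potential and arbitrary pairs of points. The density matrix and the mean parity of the number of particles between the two points obey two bilinear equations of Davey--Stewartson type, which do not contain $N$. The Painlev\'e VI equation of the ring is a reduction of the identity behind them. On the line, on a half-line and in a box we prove that the equations have exactly one positive solution with the given particle density and boundary conditions. We also show that ordinary differential equations cannot do the same job. For a polynomial trap of degree greater than two, or a non-constant trigonometric polynomial on the ring, the least order of an algebraic ordinary differential equation for the density matrix grows linearly with $N$.
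\end{abstract}

\section{Introduction}

Cold atoms with strong contact repulsion, held in a tight wave guide, realise the gas of impenetrable bosons introduced by Girardeau \cite{Gi}. The momentum distribution and the occupation numbers of its ground state $\psi_0$ are obtained from the density matrix
\begin{equation}\label{rho}
\rho_N(x;y)=N\int\psi_0(x,x_2,\dots,x_N)\,\psi_0(y,x_2,\dots,x_N)\,dx_2\cdots dx_N .
\end{equation}
This integral, and the determinants to which Lenard reduced it \cite{Le64,Le66}, grow with $N$. An exact evaluation should replace them by equations of fixed size.

For the infinite uniform gas this was achieved by Jimbo, Miwa, M\^ori and Sato \cite{JMMS}, who found a Painlev\'e V equation. Its, Izergin, Korepin and Slavnov included time and temperature \cite{IIKS}, and Kojima a wall \cite{Ko}. Finite systems were treated by Forrester, Frankel, Garoni and Witte \cite{FFGW}. Their main result concerns a ring without external potential. If the ring has length $2\pi$ and $u=e^{is}$, then $\sigma(u)=u(u-1)\frac{d}{du}\log\rho_N(0;s)$ satisfies the Painlev\'e VI equation
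\begin{equation}\label{PVI}
u^2(u-1)^2(\sigma'')^2+[\sigma-(u-1)\sigma'+1]\big\{4\sigma'(\sigma-u\sigma')-(N^2-1)[\sigma-(u-1)\sigma']\big\}=0 .
\end{equation}
They also gave Painlev\'e evaluations for the harmonic well and the flat Dirichlet and Neumann boxes, when $x$ and $y$ are mirror images about the centre.

These four geometries are classical random matrix ensembles. For such ensembles two independent end points can be handled by the systems of Tracy and Widom \cite{TW}, and several forms of the resulting equations are now available \cite{Ma,MC,CL}. The methods rest on the Christoffel--Darboux formula, which is lost in a general trap. There one has determinant formulas \cite{Le66,PB} and a large $N$ formula from conformal field theory \cite{BD}, but we know of no closed differential equation.

In this paper the potential $V$ is any smooth function, and $x\le y$ are any two points. Let $\tau_N(x,y)$ be the mean value of $(-1)^{\#[x,y]}$, where $\#[x,y]$ counts the particles in $[x,y]$. Write $D_x^2f\cdot g=f_{xx}g-2f_xg_x+fg_{xx}$. After recalling Lenard's formula in Section 2, we show in Section 3 (Corollary \ref{c:eq}) that $\rho=\rho_N$ and $\tau=\tau_N$ satisfy
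\begin{align}
(D_x^2-D_y^2)\,\rho\cdot\tau&=\big(V(x)-V(y)\big)\rho\tau,\label{E1}\\
\tau\tau_{xy}-\tau_x\tau_y&=4\rho^2 .\label{E2}
\end{align}
The second equation is a standard property of Fredholm determinants, and the first closes the system. The same equations hold at positive temperature, and one more term accounts for any time dependent trap. They come from a single identity, which also yields (\ref{PVI}).

In Section 4 we prove that the equations characterise the density matrix. All their positive solutions are described in Proposition \ref{p:inv}. On the line, on a half-line and in a box, the particle density and the boundary conditions single out $\rho_N$ (Proposition \ref{p:uniq}). In a box the density need not be prescribed (Proposition \ref{p:box}). The main difficulty is that the system is singular along the curves $\tau=0$, which are always present.

One would like best to have, for every trap, an ordinary differential equation such as (\ref{PVI}). In Section 5 we show that this is impossible (Proposition \ref{p:order} and Corollary \ref{c:iff}). Among polynomial potentials on the line only the harmonic well, and among trigonometric polynomials on the ring only the constants, admit algebraic differential equations of order bounded in $N$. Section 6 records what remains open.

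Equations related to (\ref{E1}), (\ref{E2}) have appeared before. Perk found bilinear identities for spin chains (see \cite{PA}). Bettelheim, Abanov and Wiegmann \cite{BAW} obtained Hirota equations for vertex operator correlations, which include the boson field, in a Fermi gas without external potential. In soliton theory, Gram determinants built from solutions of Schr\"odinger equations are known to solve the Davey--Stewartson I equation \cite{FS,GN}, and for finite $N$ the identity (\ref{E1}) is of that kind.

\section{Formulations of $\rho_N(x;y)$}

\subsection{The traps and their ground states}

By a trap we mean an operator $H=-d^2/dx^2+V(x)$, with $V$ real and $C^\infty$, in one of two settings.

In the first, $H$ acts on an interval $\Omega=(a,b)$ with $-\infty\le a<b\le\infty$. At an infinite end we require $V\to+\infty$. A finite end is called a wall. There $V$ is smooth up to the boundary, and we impose either the Dirichlet condition or a Robin condition $\phi'=\beta\phi$ with $\beta$ real. The Neumann case is $\beta=0$.

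In the second, $H$ acts on a ring of length $2\pi$, with periodic conditions for odd $N$ and antiperiodic conditions for even $N$. We then put $\Omega=\R$, and the physical range is $0\le y-x\le2\pi$.

Let $\phi_0,\phi_1,\dots$ be real orthonormal eigenfunctions, with energies $E_0\le E_1\le\cdots$. The ground state \cite{Gi}, the Fermi kernel and the particle density are
\[
\psi_0=\frac{|\det[\phi_{j-1}(x_k)]_{j,k=1}^N|}{\sqrt{N!}},\qquad
K_N(x,y)=\sum_{j<N}\phi_j(x)\phi_j(y),\qquad n_N(x)=K_N(x,x).
\]
Put $\Delta=\{(x,y)\in\Omega^2:x\le y\}$, and let $\overline\Delta$ be its closure in $\R^2$. Fix a smooth function $g$ on $\overline\Omega$ which is positive except for a simple zero at each Dirichlet wall.

For a fixed ordering of the particles, $\psi_0$ is the lowest eigenfunction on a connected domain, so it has no interior zeros. By Hopf's lemma it does not vanish inside a Robin face of that domain, and its normal derivative does not vanish inside a Dirichlet face. Hence (\ref{rho}) gives
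\begin{equation}\label{pos}
\frac{\rho_N(x;y)}{g(x)g(y)}>0\qquad\text{on }\overline\Delta .
\end{equation}

\subsection{The density matrix as a Fredholm minor}

Let $K$ be a continuous kernel on $\Omega^2$, and let $\chi$ be the indicator function of $[x,y]$. Define
\begin{equation}\label{pair}
\tau(x,y)=\det(1-\xi K\chi),\qquad R=(1-\xi K\chi)^{-1}K,\qquad \rho(x,y)=\tau(x,y)R(x,y).
\end{equation}
The kernel $R(s,t)$ is defined for all $s,t\in\Omega$, and depends also on $x,y$. We call $(\rho,\tau)$ the \emph{Lenard pair} of $K$, and write
\[
q=\rho/\tau,\qquad F=\log\tau .
\]
Both $\tau$ and $\tau R(s,t)$ are given by Fredholm series which are entire in $\xi$. If $K$ is smooth on each of the sets $s\le t$ and $s\ge t$, they are smooth in $(s,t,x,y)$ on each closed set where the order of these four points is fixed. To see this, split the integrals according to the order of the variables, and differentiate term by term using Hadamard's inequality.

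Lenard's formula \cite{Le66} states that $(\rho_N,\tau_N)$ is the Lenard pair of $K_N$ at $\xi=2$. It follows by expanding the sign $\prod_l(1-2\chi(x_l))$ which distinguishes the Bose integrand (\ref{rho}) from the Fermi one. Since $K_N$ has rank $N$, an equivalent form is \cite{PB}
\begin{equation}\label{adj}
\rho_N(x;y)=\sum_{i,j<N}\phi_i(x)(\operatorname{adj}M)_{ij}\phi_j(y),\qquad
M_{ij}=\delta_{ij}-2\int_x^y\phi_i\phi_j\,dt ,
\end{equation}
with $\tau_N=\det M$.

We shall need the usual rules for moving an end point \cite{JMMS,TW}. For a function $f$ put $\tilde f=(1+\xi R\chi)f$, so that $\tilde f=f+\xi K\chi\tilde f$. Then
\begin{equation}\label{var}
\begin{aligned}
\partial_x\tilde f(s)&=-\xi R(s,x)\tilde f(x),&\qquad F_x&=\xi R(x,x),\\
\partial_y\tilde f(s)&=\xi R(s,y)\tilde f(y),& F_y&=-\xi R(y,y).
\end{aligned}
\end{equation}
These apply in particular to $\tilde f=R(\cdot,t)$, and the transposed rules hold for $f(1+\xi\chi R)$. One consequence is
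\begin{equation}\label{toda}
F_{xy}=\xi^2R(x,y)R(y,x),
\end{equation}
which is (\ref{E2}) when $K$ is symmetric and $\xi=2$.

\section{Bilinear equations for $\rho_N(x;y)$}

\subsection{Kernels and Sturm--Liouville operators}

Let $\mathcal L=-\partial P\partial+W$, with $P$ and $W$ smooth. Subscripts $1$ and $2$ will refer to the two arguments of a kernel, the interval $[x,y]$ being held fixed. Thus $R_1$ is the derivative of $R$ in its first argument, and $C=(\mathcal L_1-\mathcal L_2)K$ is the kernel of the commutator of $\mathcal L$ and $K$. Put
\[
\widehat C=(1+\xi R\chi)\,C\,(1+\xi\chi R),\qquad
\mathcal B_x=P(x)\,D_x^2\rho\cdot\tau+P'(x)\rho_x\tau-W(x)\rho\tau ,
\]
and define $\mathcal B_y$ in the same way with $y$ in place of $x$.

\begin{proposition}\label{p:id}
For every $K\in C^2(\Omega^2)$, wherever $\tau\ne0$,
\begin{equation}\label{id}
\mathcal B_y-\mathcal B_x=\tau^2\,\widehat C(x,y).
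\end{equation}
If $C=0$, then $\mathcal B_x=\mathcal B_y$ on all of $\Delta$, for every $\xi\in\C$.
\end{proposition}

\pf Let $Y=(\mathcal L_1-\mathcal L_2)R$. Applying $\mathcal L_1-\mathcal L_2$ to $R=K+\xi K\chi R$ and using Green's formula on $[x,y]$, we obtain
\[
\big((1-\xi K\chi)Y\big)(s,t)=\big(C(1+\xi\chi R)\big)(s,t)
+\xi\Big[P(z)\big(K(s,z)R_1(z,t)-K_2(s,z)R(z,t)\big)\Big]_{z=x}^{z=y}.
\]
The operator $1+\xi R\chi$ inverts $1-\xi K\chi$, and it sends $K$ and $K_2$ to $R$ and $R_2$. Therefore
\begin{equation}\label{Y}
Y(x,y)=\widehat C(x,y)+\xi P(y)B(y)-\xi P(x)B(x),
\end{equation}
where $B(z)=R(x,z)R_1(z,y)-R_2(x,z)R(z,y)$.

We now pass to total derivatives. By (\ref{var}),
\begin{gather*}
q_x+F_xq=R_1(x,y),\qquad \frac{d}{dx}R_1(x,y)=R_{11}(x,y)-\xi R_1(x,x)q,\\
F_{xx}=\xi R_1(x,x)+\xi R_2(x,x)-F_x^2 .
\end{gather*}
Differentiating the first formula and using the other two gives the first line of
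\begin{equation}\label{second}
\begin{aligned}
R_1(x,y)&=\rho_x/\tau,&\qquad R_{11}(x,y)-\xi B(x)&=q_{xx}+2F_{xx}q,\\
R_2(x,y)&=\rho_y/\tau,& R_{22}(x,y)-\xi B(y)&=q_{yy}+2F_{yy}q .
\end{aligned}
\end{equation}
The second line follows in the same way. Since $D_x^2\rho\cdot\tau=\tau^2(q_{xx}+2F_{xx}q)$, substituting (\ref{second}) in (\ref{Y}) gives (\ref{id}). If $C=0$, then at each point $\mathcal B_y-\mathcal B_x$ is an entire function of $\xi$ which vanishes for small $\xi$.
\epf

\subsection{An arbitrary trap}

Lenard's formula holds for the Bose state attached to any Slater determinant, with $K(x,y)=\sum_j\phi_j(x)\overline{\phi_j(y)}$. This includes the excited states, and the states whose orbitals evolve in a time dependent potential \cite{PB}. On an interval it also holds in the grand canonical ensemble, with $K$ the kernel of $(1+e^{(H-\mu)/T})^{-1}$ \cite{Le66}. In that case we assume $\operatorname{Tr}e^{-H/T}<\infty$ for all $T>0$, so that $K$ is smooth.

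\begin{corollary}\label{c:eq}
For every trap and every $N$, the pair $(\rho_N,\tau_N)$ satisfies (\ref{E1}) and (\ref{E2}) at all points $x\le y$. So do the pairs of the excited and grand canonical states just described. If the orbitals are smooth solutions of $i\phi_t=-\phi_{xx}+V(x,t)\phi$, then
\begin{equation}\label{DS}
\begin{gathered}
i(\rho_t\tau-\rho\tau_t)+(D_x^2-D_y^2)\rho\cdot\tau=\big(V(x,t)-V(y,t)\big)\rho\tau,\\
\tau\tau_{xy}-\tau_x\tau_y=4|\rho|^2 .
\end{gathered}
\end{equation}
\end{corollary}

\pf Take $\mathcal L=H$ and $\xi=2$ in Proposition \ref{p:id}, and use (\ref{toda}). In the stationary cases $C=0$. In the last case $C=iK_t$, and $R_t=(1+\xi R\chi)K_t(1+\xi\chi R)$ gives $\widehat C(x,y)=iq_t$.
\epf

The system (\ref{DS}) is the bilinear form of the integrable equation known as Davey--Stewartson III \cite{BPS}. In the stationary case one can eliminate both $F$ and $V$, and obtain
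\[
\partial_x\partial_y\Big(\frac{q_{xx}-q_{yy}}{q}\Big)+8(\partial_x^2-\partial_y^2)\,q^2=0 .
\]
In the variables $y\pm x$ this is the zoomeron equation of Calogero and Degasperis, a real form of Calapso's equation for isothermic surfaces. It is satisfied by $\rho_N/\tau_N$ for all traps and all $N$.

\subsection{Reduction to Painlev\'e VI}

In the four geometries of \cite{FFGW}, the kernel $K_N$ commutes with a second operator, of the type found by Slepian and Gr\"unbaum \cite{Sl,Gr}. With $\kappa=(N^2-1)/4$, its coefficients are
\[
(P,W)=\begin{cases}
(\sin x,\,-\kappa\sin x)&\text{on the free ring},\\
(x,\,x^3-2Nx)&\text{for }V=x^2,\\
(\cos x,\,-N(N\pm1)\cos x)&\text{in the flat Dirichlet ($+$) or Neumann ($-$) box }(0,\pi).
\end{cases}
\]
Indeed each of these operators couples only neighbouring Fourier or Hermite modes, and the coupling across the Fermi level vanishes. Proposition \ref{p:id} then gives a further equation, valid at all $x\le y$. We check that on the ring it gives back (\ref{PVI}).

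Here $\rho$ and $\tau$ depend only on $s=y-x$. Let a dot denote $d/ds$, and put $c=\cot(s/2)$. The equation $\mathcal B_x=\mathcal B_y$ becomes
\[
D_s^2\rho\cdot\tau+c\dot\rho\tau+\kappa\rho\tau=0 .
\]
For small $s>0$ set
\[
h=\dot\rho/\rho,\qquad z=-\dot q/q,\qquad A=\dot h+ch+\kappa,\qquad w=4\sin^2(s/2)\,\dot h .
\]
The bilinear equation reads $\dot z=-z^2-A-\dot h$, and then (\ref{toda}) reads $z^2+A=\xi^2q^2$. Differentiating the latter gives $\dot A=2z\dot h$, that is, $\dot w=2(zw+h)$. These three rules show that
\[
w(z^2+A)+2hz+h^2-A
\]
is constant. As $s\to0$ we have $h,w\to0$ and $z^2\to\xi^2q(0)^2$, so $A\to0$ and the constant is zero. It follows that
\[
\dot w^2=4(1-w)(h^2+wA).
\]
This is (\ref{PVI}), because $\sigma=-i(u-1)h$ gives
\[
\sigma-(u-1)\sigma'=-w,\qquad u(u-1)\sigma''=-i\dot w,\qquad \sigma'(\sigma-u\sigma')=h^2+w(A-\kappa).
\]
The equation extends to all $s$ by analyticity.

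\section{Characterisation of $\rho_N(x;y)$}

In this section $\xi=2$ and the trap is on an interval. A \emph{positive pair} is a pair of real smooth functions $\rho,\tau$ on $\Delta$ which satisfies $\rho>0$, equation (\ref{E2}), and
\begin{equation}\label{diag}
\tau=1,\qquad\tau_x=2\rho,\qquad\rho_x=\rho_y\qquad\text{on the diagonal }x=y .
\end{equation}
No sign is imposed on $\tau$. We write $n(x)=\rho(x,x)$. From (\ref{E2}) and (\ref{diag}) we have $\tau_{xy}=0$ and $\tau_{xx}=2n'$ on the diagonal.

An \emph{even kernel} is a real smooth function $K$ on $\Delta$ with $K_x=K_y$ on the diagonal. We extend it symmetrically, and the extension is $C^2$. By (\ref{var}), (\ref{toda}) and (\ref{second}), its Lenard pair satisfies (\ref{E2}) and (\ref{diag}).

\subsection{Regular variables at the zeros of $\tau$}

Consider a positive pair, and put $\ell=\log\rho$ and $p=\tau/\rho$. Equation (\ref{E2}) and its $x$-derivative are
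\[
pp_{xy}-p_xp_y+p^2\ell_{xy}=4,\qquad
pp_{xxy}-p_{xx}p_y+p^2\ell_{xxy}+2pp_x\ell_{xy}=0 .
\]
By the first, $p_xp_y=-4$ where $p=0$. So any smooth function which vanishes on the set $p=0$ is a smooth multiple of $p$. By the second, $p_{xx}$ is such a function. Hence $\alpha=p_{xx}/p+\ell_{xx}$ is smooth, and the second equation becomes $p\alpha_y=-2p_x\ell_{xy}$. This shows that
\[
r=\ell_{xy}/p
\]
is smooth as well. With $h=\ell_x$ and $m=p_x+hp$ we obtain the regular system
\begin{equation}\label{reg}
h_y=pr,\qquad p_x=m-hp,\qquad m_x=\alpha p+h(m-hp),\qquad\alpha_y=-2r(m-hp).
\end{equation}
On the diagonal $h=n'/2n$, $p=1/n$, $m=2$ and $\alpha=h^2$.

Fix $c\in\Omega$. By a \emph{wave} we mean a pair $u,v$ on $\{x\le y\le c\}$ such that $\tau^ku$ and $\tau^kv$ are smooth for some $k$, and
\begin{equation}\label{dirac}
u_y=2qv,\qquad v_x=-2qu\quad\text{where }\tau\ne0,\qquad u(x,x)=v(x,x)=:\phi(x).
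\end{equation}
Following the classical transformation of Laplace, put $U=pu$ and $Z=U_x/p=u_x+(p_x/p)u$. Since $(\log p)_{xy}=4q^2-\ell_{xy}$, we find
\begin{equation}\label{UZ}
U_x=pZ,\qquad Z_y=-rU,\qquad\text{with }U=\phi/n,\quad Z=\phi'-h\phi\text{ on the diagonal}.
\end{equation}
The functions $U$ and $Z$ have no singularities. For suppose that $p^kU$ and $p^kZ$ are smooth, with $k\ge1$. Then
\[
p(p^kU)_x-kp_x\,p^kU=p^2\,p^kZ,\qquad p(p^kZ)_y-kp_y\,p^kZ=-pr\,p^kU
\]
show that both vanish where $p=0$, so $k$ can be lowered by one.

Now consider (\ref{UZ}) on its own, with $\phi$ unknown and with the conditions $Z(x,c)=0$ and $\phi(c)=\gamma$. This problem is equivalent to
\begin{equation}\label{volt}
\begin{gathered}
Z(x,y)=\int_y^c(rU)(x,t)\,dt,\qquad U(x,y)=\frac{\phi(y)}{n(y)}-\int_x^y(pZ)(s,y)\,ds,\\
\phi(y)=\gamma-\int_y^c\big(h(t,t)\phi(t)+Z(t,t)\big)\,dt .
\end{gathered}
\end{equation}
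Insert the third equation in the second. Every integral runs towards smaller values of $\eta=2c-x-y$. Let $x\le y\le c$ range over a compact interval, and use the norm $\sum_{|\nu|\le k}\lambda^{-|\nu|}\sup e^{-\lambda\eta}|\partial^\nu\,\cdot\,|$ on functions of $(x,y,c)$. For each $k$ the integral operators then have norm $O(1/\lambda)$ as $\lambda\to\infty$. So (\ref{volt}) has exactly one continuous solution. It is linear in $\gamma$ and smooth in $(x,y,c)$.

Take $\gamma=n(c)$, and define $\mathcal K(x,c)=\phi(x)$. Since $\mathcal K(c,c)=n(c)$ and $\phi'(c)=n'(c)/2$, this is an even kernel. Its value at $(x,c)$ depends only on the pair over the interval $[x,c]$.

\subsection{Inversion of Lenard's formula}

The next result linearises (\ref{E1}), (\ref{E2}) globally, across the zeros of $\tau$.

\begin{proposition}\label{p:inv}
Every positive pair is the Lenard pair of exactly one even kernel, namely $K=\mathcal K$. The pair satisfies (\ref{E1}) if and only if
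\begin{equation}\label{lin}
K_{xx}-K_{yy}=\big(V(x)-V(y)\big)K .
\end{equation}
\end{proposition}

\pf (i) \emph{If a positive pair is the Lenard pair of an even kernel $K$, then $\mathcal K=K$.} By (\ref{var}), $u=R(x,c)$ and $v=R(y,c)$ form a wave, with $\phi=K(\cdot,c)$. On the line $y=c$ we have $U=1$, and so $pZ=0$. The zeros of $p$ on this line are isolated, so $Z(x,c)=0$. Thus $(U,Z,\phi)$ solves (\ref{volt}) with $\gamma=n(c)$.

(ii) \emph{A positive pair is determined by $\mathcal K$.} Let $U,Z$ solve (\ref{volt}) with $\gamma=n(c)$, and let a dot now denote $\partial/\partial c$. On the line $y=c$ we have $U_x=0$ and $U(c,c)=1$, so $U=1$ there. Differentiating $Z|_{y=c}=0$ in $c$ gives
\[
r(x,c)=\dot Z|_{y=c} .
\]
Moreover $\dot U,\dot Z$ satisfy (\ref{UZ}) with $\phi=\partial_c\mathcal K(\cdot,c)$. So (\ref{reg}) and (\ref{UZ}) form a closed polynomial system for $h,p,m,\alpha,\dot U,\dot Z$, whose diagonal values are fixed by $\mathcal K$. Each unknown is obtained by integrating from the diagonal along a horizontal or vertical segment.

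Take two positive pairs with the same $\mathcal K$, and let $x,y,c$ range over a compact interval. Let $\delta(s)$ be the largest difference of corresponding unknowns for $y-x\le s$. Then $\delta(s)\le\mathrm{const}\int_0^s\delta$, and so $\delta=0$. Finally $h$ and $n$ determine $\rho$, and $\tau=p\rho$.

(iii) \emph{A positive pair $(\rho,\tau)$ equals the Lenard pair $(\rho^\circ,\tau^\circ)$ of its kernel $\mathcal K$.} By (i) and (ii), the two pairs agree over every open subinterval over which $\rho^\circ>0$. Suppose that $\rho^\circ$ has a zero. Over a compact interval containing its coordinates, choose a zero $(x,y)$ with $y-x$ least. Then $x<y$, since $n>0$, and the pairs agree over the interval $(x,y)$. By continuity $\rho(x,y)=0$, which is false.

(iv) \emph{The equations correspond.} By Proposition \ref{p:id}, (\ref{lin}) implies (\ref{E1}). Conversely assume (\ref{E1}), and put $C=(H_1-H_2)K$. The kernels $C$ and $\widehat C$ are antisymmetric, so (\ref{id}) gives $\widehat C(x,y)=\widehat C(y,x)=0$. From (\ref{var}),
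\begin{align*}
\partial_y\widehat C(s,t)&=2R(s,y)\widehat C(y,t)+2\widehat C(s,y)R(y,t),\\
\partial_x\widehat C(s,t)&=-2R(s,x)\widehat C(x,t)-2\widehat C(s,x)R(x,t).
\end{align*}
Hence $u=\widehat C(x,c)$ and $v=\widehat C(y,c)$ form a wave, with $k=2$ and $\phi=C(\cdot,c)$. On the line $y=c$ we have $U=0$, and so $Z=0$. Also $\phi(c)=0$. Uniqueness for (\ref{volt}) with $\gamma=0$ gives $C(x,c)=0$ for all $x\le c$.
\epf

\subsection{Boundary conditions and uniqueness}

We say that a positive pair \emph{obeys the boundary conditions} if
\begin{itemize}
\item $\tau$ and $\hat\rho=\rho/(g(x)g(y))$ are smooth on $\overline\Delta$, and $\hat\rho>0$ there;
\item at each Robin wall $\rho$ satisfies the condition of $H$, in $x$ at $a$ and in $y$ at $b$;
\item $\rho\in L^2(\Delta)$.
\end{itemize}
On the whole line only the last requirement has any content.

\begin{proposition}\label{p:uniq}
For every trap on the line, on a half-line or in a box, and every $N\geq 1$, there is exactly one positive pair which satisfies (\ref{E1}), obeys the boundary conditions, and has $\rho(x,x)=n_N(x)$. It is $(\rho_N,\tau_N)$.
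\end{proposition}

\pf The pair $(\rho_N,\tau_N)$ has these properties. This follows from Corollary \ref{c:eq}, from (\ref{pos}) and (\ref{adj}), from the left column of (\ref{second}), and from $\rho_N(x;y)^2\le n_N(x)n_N(y)$. Let $(\rho,\tau)$ be any such pair, and let $K$ be its kernel, which satisfies (\ref{lin}). We first transfer the boundary conditions to $K$.

(i) \emph{The zeros of $\tau(a,\cdot)$ in $[a,b)$ are simple if $a$ is a wall.} At a Robin wall this is immediate from (\ref{E2}). At a Dirichlet wall $n(a)=n'(a)=0$, so $\tau_x=\tau_{xx}=0$ at $(a,a)$. Let $y_*$ be the supremum of those $y_1<b$ for which $\tau_x=\tau_{xx}=0$ on $\{a\}\times[a,y_1]$.

Suppose that $\tau=\tau_y=0$ at a point $(a,y)$ with $y\le y_*$ and $y<b$. For this $y$ the left side of (\ref{E2}) is $O((x-a)^3)$, while the right side has exact order $(x-a)^2$. So the zeros up to $y_*$ are simple. On the wall, (\ref{E2}) and its $x$-derivative say that $\tau_x/\tau$ and $\tau_{xx}/\tau$ have zero $y$-derivative. If $y_*<b$, these quotients are smooth near $y_*$, and so they stay zero beyond it. Therefore $y_*=b$.

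(ii) \emph{$K$ satisfies the condition of $H$ at each wall.} By (i), and its mirror image at $b$, division by $\tau$ remains possible up to the walls. So
\[
\hat p=\tau/\hat\rho,\qquad\hat r=(\log\hat\rho)_{xy}/\hat p,\qquad\hat h=(\log\hat\rho)_x,\qquad\hat n=n/g^2>0
\]
are smooth on $\overline\Delta$, except possibly at the corner $(a,b)$ if $\tau$ vanishes there. The substitution
\[
\hat U=\frac{g(y)U}{g(c)},\qquad\hat Z=\frac{Z}{g(x)g(c)},\qquad\hat\phi(x)=\frac{\phi(x)}{g(x)g(c)}
\]
turns (\ref{volt}) into the same system with hats, and with $\hat\gamma=\hat n(c)$. Hence $K/(g(x)g(y))$ is smooth on the same set. This gives the Dirichlet condition.

At a Robin wall $x=a$, the function $h$ equals the constant $\beta$. So $pr=h_y=0$ there, and hence $r=0$. By (\ref{volt}) we get $Z(a,a)=0$, which is $\phi'(a)=\beta\phi(a)$. The wall $b$ follows by reflection.

(iii) \emph{If $a=-\infty$, then $K$ is square integrable on $\Delta_0=\{x\le y\le y_0\}$ for some $y_0$.} Choose $y_0$ with $\int_{-\infty}^{y_0}n\le1/20$ and $\|\rho\|_{L^2(\Delta_0)}\le1/20$. As long as $\tau\ge1/2$ over $[x,y]\subset(-\infty,y_0]$, equation (\ref{E2}) gives
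\[
\log\tau(x,y)=-2\int_x^yn\,dt-4\iint_{x\le s\le t\le y}q^2\,ds\,dt\ \ge\ -0.14 .
\]
By continuity $\tau>1/2$ on $\Delta_0$, and so $\|q\|_{L^2(\Delta_0)}\le1/10$. For $c\le y_0$ the wave $u=R(x,c)$, $v=R(y,c)$ satisfies
\[
u(x,y)=q(x,c)-2\int_y^c(qv)(x,t)\,dt,\qquad v(x,y)=u(y,y)+2\int_x^y(qu)(s,y)\,ds .
\]
Restrict to $x_1\le x\le y\le c$, and put $u^*(x)=\sup_y|u|$ and $v^*(y)=\sup_x|v|$. In $L^2(x_1,c)$, the Cauchy--Schwarz inequality gives $\|u^*\|\le\|q(\cdot,c)\|+\frac15\|v^*\|$ and $\|v^*\|\le\frac65\|u^*\|$. Since $K(x,c)=u(x,x)$, letting $x_1\to-\infty$ yields $\|K(\cdot,c)\|\le2\|q(\cdot,c)\|$ in $L^2(-\infty,c)$. Now square and integrate over $c$.

(iv) \emph{$K=K_N$.} The argument is in the spirit of Gelfand and Levitan \cite{GL}. The difference $\Theta=K-K_N$ satisfies (\ref{lin}) and vanishes on the diagonal. Put $(\Theta f)(y)=\int_a^y\Theta(x,y)f(x)\,dx$. Two integrations by parts show that $H\Theta f=\Theta Hf$ for smooth $f$ which satisfy the condition at a wall $a$, or vanish near $a$. Let $w_j=\Theta\phi_j$.

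If $a$ is a wall, then $Hw_j=E_jw_j$ and $w_j(a)=w_j'(a)=0$. So every $w_j$ is zero, and $\Theta=0$ by completeness of the $\phi_j$.

Let $a=-\infty$. Since $\phi_j,\phi_j'\in L^2$, smooth cutoffs $f$ of $\phi_j$ can be chosen with $f\to\phi_j$ and $Hf\to E_j\phi_j$ in $L^2$. By (iii), $w_j$ is a square integrable solution of $Hw=E_jw$ on $(-\infty,y_0)$. As $H$ is limit point at $-\infty$, we have $w_j=\gamma_j\phi_j$ for a constant $\gamma_j$. By the Cauchy--Schwarz inequality,
\[
\gamma_j^2\,\frac{d}{dy}\log\int_{-\infty}^y\phi_j^2\,dx\ \le\ \int_{-\infty}^y\Theta(x,y)^2\,dx .
\]
The right side is integrable near $-\infty$, while the logarithm tends to $-\infty$. So $\gamma_j=0$ for all $j$, and $\Theta=0$ on $\Delta_0$.

In the variables $t=x+y$ and $s=y-x$, equation (\ref{lin}) reads $4\Theta_{st}=(V(y)-V(x))\Theta$. Any point of $\Delta$ is the corner $(t_1,s_1)$ of a rectangle $[t_0,t_1]\times[0,s_1]$ with $t_0+s_1\le2y_0$. On the sides $s=0$ and $t=t_0$ we have $\Theta=0$. Uniqueness for this linear Goursat problem gives $\Theta=0$ everywhere.
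\epf

In a box the density can be removed from the data. A state with exactly $N$ particles has $\tau(a,y)=(-1)^N\tau(y,b)$, and this condition turns the equations into a nonlinear eigenvalue problem.

\begin{proposition}\label{p:box}
In a box, let a positive pair satisfy (\ref{E1}) and obey the boundary conditions. Suppose that $\tau(a,y)=\epsilon\,\tau(y,b)$ for all $y$, with a fixed sign $\epsilon$. Then $N=\int_a^b\rho(x,x)\,dx$ is an integer, and $\rho$ is the density matrix of an eigenstate of $N$ impenetrable bosons. Among these solutions with given $N$, the pair $(\rho_N,\tau_N)$ is the only one which minimises $\int_a^b(H_1\rho)(x,x)\,dx$.
\end{proposition}

\pf Here $\tau(a,b)=\epsilon\ne0$. By step (ii) above, $K$ is smooth on $\overline\Delta$ and satisfies both wall conditions. So $K$ commutes with $H$, and $(1-2K)\phi_j=s_j\phi_j$ with $s_j\ne0$.

Fix $j$, and put $\theta(y)=\tau(a,y)$. Form $\tilde\phi=(1+2R\chi)\phi_j$ for the interval $[a,y]$, and set $f_-(y)=\theta(y)\tilde\phi(y)$. Define $f_+$ in the same way from the interval $[y,b]$. Both are smooth, and in both cases (\ref{var}) gives $f_\pm'(y)=\theta(y)\tilde\phi'(y)$. As in the proof of Proposition \ref{p:id},
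\[
(H-E_j)\tilde\phi(s)=2\big[R(s,z)\tilde\phi'(z)-R_2(s,z)\tilde\phi(z)\big],
\]
where the bracket is taken between the two ends of the interval. The term at the wall vanishes. Differentiating $f_\pm'$ once more by (\ref{var}), we find that both functions solve the Gelfand--Levitan transformed equation
\[
\theta f''-2\theta'f'+\theta''f=(V-E_j)\theta f .
\]

Now $\tilde\phi=\phi_j$ when the interval is a point, and $\tilde\phi=\phi_j/s_j$ when it is $[a,b]$. So $f=f_--s_jf_+$ has zero Cauchy data at $a$. The zeros of $\theta$ are simple, so they are regular singular points, and a solution which vanishes to infinite order at such a point vanishes near it. Hence $f=0$ on $[a,b]$. The Cauchy data at $b$ then give $1/s_j=s_j$.

Thus the compact operator $K$ has only the eigenvalues $0$ and $1$, and it is the projection on finitely many $\phi_j$. Since $\rho-K=O((y-x)^3)$, the two integrals in the statement are the number of occupied levels and the sum of their energies. The $E_j$ are simple, so the minimum is attained only by $K_N$.
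\epf

\section{Non-existence of Painlev\'e-type evaluations}

\subsection{The Galois group of the orbitals}

We consider two classes of traps, each with a differential field $k$ of coefficients.
\begin{itemize}
\item[(P)] The trap is on an interval, $V$ is a polynomial of degree $d\ge3$, and $k=\C(y)$.
\item[(T)] The trap is on the ring, $V$ is a trigonometric polynomial of degree $d\ge1$, and $k=\bigcup_{m\ge1}\C(e^{iy/m})$.
\end{itemize}
Let $\mathcal R$ be the ring of entire functions in $k$. It consists of the polynomials in case (P), and of the finite exponential sums with rational frequencies in case (T).

For $f$ meromorphic on $\C$, let $\ord f$ be the least order of a non-zero polynomial differential equation for $f$ with coefficients in $k$. It equals the transcendence degree of $k(f,f',f'',\dots)$ over $k$. We use the following facts on a Picard--Vessiot extension $\mathcal M/k$ with Galois group $G$ \cite[Ch.~1]{vPS}. The fixed field of $G$ is $k$. The group $G$ is connected if $k$ is algebraically closed in $\mathcal M$. For $f\in\mathcal M$, the Galois correspondence gives
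\begin{equation}\label{orbit}
\ord f=\dim G-\dim\operatorname{Stab}(f).
\end{equation}

The potential enters through two observations. Put $Q=V-E$. The first is that, for any constants $E$ and $\delta$, the equation
\begin{equation}\label{key}
2(2Qv'+Q'v)'=(\partial^2-\delta)^2v
\end{equation}
has no non-zero solution $v\in\mathcal R$. In case (P), if $v$ has degree $m$, the left side has exact degree $m+d-2>m$. In case (T), the highest frequency $m$ of $v$ must satisfy $(2m+d)(m+d)=0$, so it is negative. In the same way the lowest frequency is positive, which is absurd.

Call $E$ \emph{exceptional} if $\varphi''=Q\varphi$ has a non-zero solution with $w=\varphi'/\varphi\in k$. The second observation is that there are only finitely many exceptional energies. For polynomials this is known (see \cite{AMW}), and the following argument covers both cases.

Call $y=\infty$ in case (P), and $\operatorname{Im}y=\pm\infty$ in case (T), the ends. Every non-zero element of $k$ has a bounded logarithmic derivative at the ends. So $w'+w^2=V-E$ forces $w^2\sim V$ there, and the possible $w$ fall into at most four classes according to their leading terms. Let $w,\tilde w$ lie in one class, with energies $E,\tilde E$, and put $\omega=w-\tilde w$. From
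\[
\omega'+(w+\tilde w)\omega=\tilde E-E
\]
we get $\omega=O(|V|^{-1/2})$ at the ends, and $\omega=0$ if $E=\tilde E$. In case (T), the choice $\tilde w(y)=w(y+4\pi)$ shows that every $w$ is rational in $\zeta=e^{iy/2}$. In case (P) put $\zeta=y$. Then $\omega\,dy$ is a rational differential in $\zeta$, regular at the ends, and its poles are simple with residues $\pm1$. Therefore $\varphi/\tilde\varphi$ is a rational function of $\zeta$, whose poles are simple and lie among those of $\tilde w$. For fixed $\tilde\varphi$ such functions form a finite dimensional space. Solutions with different energies are linearly independent, so each class contains finitely many energies.

Let $\mathcal S_E$ be the two dimensional solution space of $\varphi''=Q\varphi$. Products of two solutions span the solution space $\operatorname{Sym}^2\mathcal S_E$ of $f'''=4Qf'+2Q'f$. Let $\mathcal T_E$ be the four dimensional space of primitives of these functions.

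Let $\Gamma_E$ be the group of pairs consisting of an element of $SL(\mathcal S_E)$ and a linear map of $\mathcal T_E$ which fixes the constants and induces the corresponding map on $\mathcal T_E/\C=\operatorname{Sym}^2\mathcal S_E$. Then $\Gamma_E\cong SL_2\ltimes\C^3$. The subgroup $\C^3$ changes the constants of integration, and $SL_2$ acts on it irreducibly. In particular $\Gamma_E$ equals its commutator subgroup.

Given a finite set of energies, let $\mathcal M$ be the differential field generated over $k$ by their spaces $\mathcal S_E$ and $\mathcal T_E$, and let $G$ be its Galois group. A meromorphic function on $\C$ which is algebraic over $k$ lies in $k$, so $G$ is connected. We determine the part of $G$ that we need by the Goursat--Kolchin--Ribet method \cite{Kol}, \cite[\S1.8]{Ka}.

\begin{proposition}\label{p:gal}
If $E$ belongs to the set and is not exceptional, then $G$ contains the whole group $\Gamma_E$, acting trivially on $\mathcal S_{E'}$ and $\mathcal T_{E'}$ for all other energies $E'$ of the set.
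\end{proposition}

\pf We first show that the image $G_E$ of $G$ in $\Gamma_E$ is all of $\Gamma_E$. Its image in $SL(\mathcal S_E)$ is connected and fixes no line, so it is $SL_2$. Hence $G_E\cap\C^3$ is $\C^3$ or $0$.

In the latter case $G_E\cong SL_2$, so the constants have an invariant complement in $\mathcal T_E$. This gives a choice of primitive $J:\operatorname{Sym}^2\mathcal S_E\to\mathcal T_E$ which commutes with $G$. Write $Jf=v_0f+v_1f'+v_2f''$ by Cramer's rule. The coefficients are fixed by $G$, and they are entire because the Wronskian is constant. So they lie in $\mathcal R$. The identity $(Jf)'=f$ gives
\[
v_1=-v_2',\qquad v_0=v_2''-4Qv_2,\qquad v_2'''-4Qv_2'-2Q'v_2=1 .
\]
Then $v_2$ is a non-zero solution of (\ref{key}) with $\delta=0$, which is impossible. Thus $G_E=\Gamma_E$.

Next let $E'\ne E$, and let $G^{E'}$ be the kernel of $G\to G_{E'}$. Its image in $\Gamma_E$ is a closed normal subgroup. So it is either $\Gamma_E$ or is contained in $\{\pm1\}\ltimes\C^3$. Suppose the latter. Then the surjection $G\to PSL(\mathcal S_E)$ factors through $G_{E'}$. For exceptional $E'$ the group $G_{E'}$ is solvable, so $E'$ is not exceptional, and we obtain an isomorphism $PSL(\mathcal S_{E'})\cong PSL(\mathcal S_E)$. It is induced by a linear isomorphism $\mathcal S_E\to\mathcal S_{E'}$ which commutes with $G$ up to sign. The sign is $+$ because $G$ is connected.

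By Cramer's rule again, this map is $\varphi\mapsto v_0\varphi+v\varphi'$ with $v_0,v\in\mathcal R$. With $\delta=E-E'$, substitution in the equation for $\mathcal S_{E'}$ gives
\[
2v_0'+v''=\delta v,\qquad v_0''+2Qv'+Q'v=\delta v_0 .
\]
Eliminating $v_0$ yields (\ref{key}). So $v=0$, and then $v_0=0$, a contradiction.

Hence every $G^{E'}$ maps onto $\Gamma_E$. If two normal subgroups of $G$ map onto $\Gamma_E$, then so does their commutator group, which lies in their intersection. By induction $\bigcap_{E'\ne E}G^{E'}$ maps onto $\Gamma_E$.
\epf

\subsection{The order of the density matrix}

The Painlev\'e evaluations in \cite{FFGW} concern $\rho_N$ with one point fixed, or with the two points in mirror position. We consider both restrictions. By (\ref{adj}) they extend to entire functions of $y$.

\begin{proposition}\label{p:order}
Let the trap be of class (P) or (T). Let $f_N(y)=\rho_N(x_0;y)$ for $y\ge x_0$, with any fixed $x_0\in\Omega$. If $V$ is an even polynomial on the line, one may instead take $f_N(y)=\rho_N(-y;y)$ for $y\ge0$. There is a constant $N_0$, depending only on the trap, such that for all $N$
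\[
N-N_0\ \le\ \ord f_N\ \le\ 3N .
\]
\end{proposition}

\pf Apply the construction of Section 5.1 to the energies $E_0,\dots,E_{N-1}$. In the mirror case note that $\phi_j(-y)=\pm\phi_j(y)$. If $E_i\ne E_j$, a primitive of $\phi_i\phi_j$ is $(\phi_i\phi_j'-\phi_i'\phi_j)/(E_i-E_j)$, so $M_{ij}$ is a polynomial in the orbitals and their derivatives. If $E_i=E_j$, then $M_{ij}\in\mathcal T_{E_j}$. Hence $f_N\in\mathcal M$.

A simple level contributes the three generators $\phi_j,\phi_j',M_{jj}$ to a differential field containing $f_N$. A double level, which can occur on the ring, contributes transcendence degree at most $\dim\Gamma_E=6$. This proves the upper bound.

Choose $N_0\ge1$ so that no $E_j$ with $j\ge N_0$ is exceptional. On the ring do this for each parity, with $N_0\equiv N$ modulo $2$. Let $N>N_0$. By Proposition \ref{p:gal}, $G$ contains a subgroup $\mathcal U\cong\C^{N-N_0}$ which acts by
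\[
M_{jj}\mapsto M_{jj}+c_j\qquad(N_0\le j<N),
\]
and fixes the orbitals and all other entries of $M$. For a double level this uses that $\phi_i^2,\phi_i\phi_j,\phi_j^2$ form a basis of $\operatorname{Sym}^2\mathcal S_E$.

By (\ref{adj}), the image $f_N[c]$ of $f_N$ is a polynomial of degree at most one in each $c_j$. The coefficient of the full product $\prod_jc_j$ is $f_{N_0}$. This is not zero, since it equals the positive density $n_{N_0}$ where the two points coincide.

Suppose that $e\in\mathcal U$ fixes $f_N$. Since $\mathcal U$ is commutative, $f_N[c+e]=f_N[c]$ for all $c$. Comparing the coefficients of $\prod_{i\ne j}c_i$ gives $e_jf_{N_0}=0$, so $e=0$. Thus $\mathcal U$ meets the stabiliser of $f_N$ trivially, and (\ref{orbit}) gives the lower bound.
\epf

For example, $N_0=1$ will do for $V=x^4$. An exceptional energy would require $w=\pm y^2+\sum_{i=1}^m(y-y_i)^{-1}$, and then the coefficient of $y$ in $w'+w^2$ at infinity is $\pm2(m+1)\ne0$.

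\begin{corollary}\label{c:iff}
For a polynomial trap on the line, $\ord\rho_N(x_0;\cdot)$ is bounded in $N$ if and only if $V$ is quadratic. For a trigonometric polynomial on the ring, it is bounded if and only if $V$ is constant.
\end{corollary}

\pf A quadratic potential can be scaled to $x^2$. By (\ref{adj}), $\rho_N(x_0;y)$ then lies in $\C(y,e^{-y^2/2},\operatorname{erf}y)$ for all $N$. On the free ring it lies in $k(y)$. All other cases fall under Proposition \ref{p:order}.
\epf

\section{Discussion}

An expression built from boundedly many Painlev\'e or Garnier transcendents of bounded order, by algebraic operations and boundedly many quadratures and exponentials, has bounded order. Proposition \ref{p:order} therefore excludes every such evaluation in the classes (P) and (T), however its parameters depend on $N$. Among polynomial traps on the line and trigonometric traps on the ring, the cases treated in \cite{FFGW} are the only possible ones. What survives in a general trap is the system (\ref{E1}), (\ref{E2}), which expresses only that the Fermi kernel commutes with $H$.

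Some limits of these results should be stated. On the ring the equations hold for every potential, but the density does not determine their solution. For $V=0$ any even function $K(y-x)$ close to $K_N$, with the same value at $0$, gives another positive solution on $0\le y-x\le2\pi$. On the free ring the second commuting operator supplies the missing information, and we do not know a natural substitute for a general periodic potential.

We have not studied uniqueness for the evolution equation (\ref{DS}). Nor have we classified all analytic potentials with equations of bounded order. The exactly solvable potentials and their Darboux transforms are the natural candidates, and it would be interesting to know whether there are others.

\begin{thebibliography}{99}\small

\bibitem{AMW} P.B. Acosta-Hum\'anez, J.J. Morales-Ruiz, J.-A. Weil: Galoisian approach to integrability of Schr\"odinger equation. arXiv:1008.3445

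\bibitem{BAW} E. Bettelheim, A.G. Abanov, P. Wiegmann: Quantum hydrodynamics and nonlinear differential equations for degenerate Fermi gas. arXiv:0804.2272

\bibitem{BPS} M. Boiti, F. Pempinelli, P.C. Sabatier: First and second order nonlinear evolution equations from an inverse spectral problem. Inverse Problems {\bf 9}, 1--37 (1993)

\bibitem{BD} Y. Brun, J. Dubail: One-particle density matrix of trapped one-dimensional impenetrable bosons from conformal invariance. SciPost Phys. {\bf 2}, 012 (2017)

\bibitem{CL} Y. Chen, S. Lyu: Gaussian unitary ensembles with jump discontinuities, PDEs and the coupled Painlev\'e IV system. arXiv:2304.04127

\bibitem{FS} A.S. Fokas, P.M. Santini: Dromions and a boundary value problem for the Davey--Stewartson I equation. Physica D {\bf 44}, 99--130 (1990)

\bibitem{FFGW} P.J. Forrester, N.E. Frankel, T.M. Garoni, N.S. Witte: Painlev\'e transcendent evaluations of finite system density matrices for 1d impenetrable bosons. Commun. Math. Phys. {\bf 238}, 257--285 (2003); arXiv:math-ph/0207005

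\bibitem{GL} I.M. Gelfand, B.M. Levitan: On the determination of a differential equation from its spectral function. Izv. Akad. Nauk SSSR Ser. Mat. {\bf 15}, 309--360 (1951)

\bibitem{GN} C.R. Gilson, J.J.C. Nimmo: A direct method for dromion solutions of the Davey--Stewartson equations and their asymptotic properties. Proc. R. Soc. Lond. A {\bf 435}, 339--357 (1991)

\bibitem{Gi} M. Girardeau: Relationship between systems of impenetrable bosons and fermions in one dimension. J. Math. Phys. {\bf 1}, 516--523 (1960)

\bibitem{Gr} F.A. Gr\"unbaum: A new property of reproducing kernels for classical orthogonal polynomials. J. Math. Anal. Appl. {\bf 95}, 491--500 (1983)

\bibitem{IIKS} A.R. Its, A.G. Izergin, V.E. Korepin, N.A. Slavnov: Differential equations for quantum correlation functions. Int. J. Mod. Phys. B {\bf 4}, 1003--1037 (1990)

\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori, M. Sato: Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent. Physica D {\bf 1}, 80--158 (1980)

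\bibitem{Ka} N.M. Katz: {\it Exponential Sums and Differential Equations}. Princeton University Press, 1990

\bibitem{Ko} T. Kojima: Ground state correlation functions for an impenetrable Bose gas with Neumann or Dirichlet boundary conditions. arXiv:hep-th/9605125

\bibitem{Kol} E.R. Kolchin: Algebraic groups and algebraic dependence. Amer. J. Math. {\bf 90}, 1151--1164 (1968)

\bibitem{Le64} A. Lenard: Momentum distribution in the ground state of the one-dimensional system of impenetrable bosons. J. Math. Phys. {\bf 5}, 930--943 (1964)

\bibitem{Le66} A. Lenard: One-dimensional impenetrable bosons in thermal equilibrium. J. Math. Phys. {\bf 7}, 1268--1272 (1966)

\bibitem{Ma} A.P. Magnus: Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials. arXiv:math/9307218

\bibitem{MC} C. Min, Y. Chen: Painlev\'e transcendents and the Hankel determinants generated by a discontinuous Gaussian weight. arXiv:1803.10085

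\bibitem{PA} J.H.H. Perk, H. Au-Yang: New results for the correlation functions of the Ising model and the transverse Ising chain. arXiv:0901.1931

\bibitem{PB} R. Pezer, H. Buljan: Momentum distribution dynamics of a Tonks--Girardeau gas: Bragg reflections of a quantum many-body wave packet. Phys. Rev. Lett. {\bf 98}, 240403 (2007)

\bibitem{vPS} M. van der Put, M.F. Singer: {\it Galois Theory of Linear Differential Equations}. Springer, 2003

\bibitem{Sl} D. Slepian: Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case. Bell Syst. Tech. J. {\bf 57}, 1371--1430 (1978)

\bibitem{TW} C.A. Tracy, H. Widom: Fredholm determinants, differential equations and matrix models. Commun. Math. Phys. {\bf 163}, 33--72 (1994)

\end{thebibliography}

\end{document}
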